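# A short proof of Griggs's theorem on sums of residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griggs determined how many of the $2^n$ subset sums of $n$ reduced residues mod $q$ can lie in a set of $k$ residues. We prove his theorem, for all $q$, $n$ and $k$, from the observation that two different $k$-sets cannot both consist of the $k$ most frequent residues. The proof needs neither a partition of the Boolean lattice nor a transfer of elements between sets. It streamlines an induction of Juškevičius and Šemetulskis, and it gives their two inequalities for groups by a single argument.

## 1. Introduction

Let $a_1,\dots,a_n$ be *reduced* residues mod $q$, that is, residues prime to $q$. Vaughan and Wooley [8] asked for how many $\varepsilon\in\{0,1\}^n$ the sum $\sum_{i=1}^n\varepsilon_ia_i$ can vanish mod $q$. They used exponential sums to obtain the answer $\binom n{\lfloor n/2\rfloor}$ in the range $q>\lceil n/2\rceil$.

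Griggs [3] removed the restriction on $q$ and replaced the target $0$ by any set of $k$ residues. For an integer $j$, let $\binom nj_q$ count the subsets of $\{1,\dots,n\}$ whose size is congruent to $j$ mod $q$. His answer is
$$
M_n(k)=\sum_{(n-k)/2\le j<(n+k)/2}\binom nj_q\qquad(0\le k\le q),
$$
where $j$ runs over $k$ consecutive integers, beginning with $\lceil (n-k)/2\rceil$.

The question descends from one of Littlewood and Offord [6] about subset sums of complex numbers in a small disc. Erdős [2] settled the real case with Sperner's theorem. Kleitman [5] settled the case of vectors by partitioning the subsets into classes with well separated sums. Griggs follows Kleitman: he builds a partition recursively, observes that the sizes of its classes do not depend on the $a_i$, and evaluates the resulting bound by a second induction in the case $a_i=1$.

Dzindzalieta, Juškevičius and Šileikis [1] showed that on the real line a recurrence can replace the partition. Juškevičius and Šemetulskis [4] extended this to groups. Their Theorem 1, applied in $\mathbf Z_{2q}$ to odd representatives of the $a_i$, gives the simplest earlier proof of Griggs's theorem that we know. It retains one construction from [3] and [5]: an element is moved from one translate of a set to another, producing two auxiliary sets of sizes $k-1$ and $k+1$.

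We keep the recurrence of [1, 4] and dispense with that construction by listing the residues in order of frequency. The resulting proof is considerably simpler than the one in [3]. Compared with [4], the gain for Griggs's theorem itself is small, and it falls short of a new method: their induction, rewritten directly for $\mathbf Z_q$, would be about as long as ours. The gain is larger for general distributions, where an entire reduction in [4] becomes unnecessary, as we show in Section 3.

## 2. The main result

Throughout, $q$ is a positive integer and sums are counted with multiplicity. The proof uses no earlier result beyond Pascal's rule, $\binom nj_q=\binom{n-1}{j-1}_q+\binom{n-1}j_q$.

**Theorem 1** (Griggs). *If $a_1,\dots,a_n\in\mathbf Z_q$ are reduced and $P$ is a $k$-element subset of $\mathbf Z_q$, then $\sum_{i=1}^n\varepsilon_ia_i\in P$ for at most $M_n(k)$ vectors $\varepsilon\in\{0,1\}^n$. The bound is attained for every $n$ and every $k\le q$.*

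*Proof.* By the definition of $M_n(k)$, equality holds when every $a_i$ is $1$ and $P$ consists of the residues of the integers $j$ with $(n-k)/2\le j<(n+k)/2$.

We prove the bound by induction on $n$, for all $k$ at once. Since $M_n(0)=0$, $M_n(q)=2^n$, and $M_0(k)=1$ for $k\ge1$, we may assume that $n\ge1$ and $0<k<q$.

Let the *weight* of a residue be the number of times it occurs among the $2^{n-1}$ sums $\sum_{i<n}\varepsilon_ia_i$. List the residues so that their weights satisfy $w_1\ge\dots\ge w_q$, and write $w(S)$ for the total weight of a set $S$. Separating $\varepsilon_n=0$ from $\varepsilon_n=1$, we see that the number to be bounded is $w(P)+w(P-a_n)$.

The $k$-sets $P$ and $P-a_n$ are different, because a nonempty set closed under subtraction of the generator $a_n$ is all of $\mathbf Z_q$. So one of them contains a residue beyond the $k$th place in the list, and it weighs at most $w_1+\dots+w_{k-1}+w_{k+1}$. The other weighs at most $w_1+\dots+w_k$. Therefore
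$$
w(P)+w(P-a_n)\le\sum_{i=1}^{k+1}w_i+\sum_{i=1}^{k-1}w_i\le M_{n-1}(k+1)+M_{n-1}(k-1),\tag{1}
$$
by the induction hypothesis for the first $k+1$ and the first $k-1$ residues in the list. Finally, with $s=\lceil(n-k)/2\rceil$ and $c_j=\binom{n-1}j_q$, Pascal's rule gives
$$
M_{n-1}(k+1)+M_{n-1}(k-1)=\sum_{j=s-1}^{s+k-1}c_j+\sum_{j=s}^{s+k-2}c_j=\sum_{j=s}^{s+k-1}(c_{j-1}+c_j)=M_n(k).\tag{2}
$$
This completes the induction. ∎

If $q>\lceil n/2\rceil$, then $\lfloor n/2\rfloor$ is the only member of its residue class in $\{0,\dots,n\}$. The case $k=1$ thus recovers the theorem of [8].

**Corollary 1** (Vaughan and Wooley). *For $q>\lceil n/2\rceil$, no residue occurs more than $\binom n{\lfloor n/2\rfloor}$ times among the subset sums of $n$ reduced residues mod $q$.*

## 3. Related remarks

The fact that $P\ne P-a_n$ is also the arithmetic input in [3] and [4], and identity (2) is the recurrence of [1, 4]. Following the sum of the $k$ largest probabilities along a random walk is a familiar device from the work of Lovász and Simonovits [7] on mixing times. Our contribution is only the way in which (1) is reached.

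Moving an element between two translates requires them to be equally likely. To treat steps with more than two values, the proof of [4, Theorem 2] therefore first passes to finitely supported distributions with rational probabilities. It then decomposes these into uniform two-point distributions by means of Dirac's theorem on Hamiltonian cycles. Our argument needs only that the translates be different, so it applies to such steps directly.

**Theorem 2.** *Let $X_1,\dots,X_n$ be independent discrete random elements of a group $G$, none of which takes any value with probability greater than $1/2$. Suppose that $g^{-1}h$ has order at least $q$, possibly infinite, whenever $g$ and $h$ are distinct possible values of the same $X_i$. Then for every $P\subseteq G$ with $|P|=k\le q$,*
$$
\Pr(X_1\cdots X_n\in P)\le 2^{-n}M_n(k).
$$

*Proof.* We use induction on $n$ and assume, as before, that $n\ge1$ and $0<k<q$. Give $x\in G$ the weight $\Pr(X_1\cdots X_{n-1}=x)$, so that
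$$
\Pr(X_1\cdots X_n\in P)=\sum_g\Pr(X_n=g)\,w(Pg^{-1}),\tag{3}
$$
where $g$ runs over the possible values of $X_n$. The sets $Pg^{-1}$ in (3) are distinct. Otherwise $P=Pg^{-1}h$ for two distinct values $g,h$, and $P$ would contain a coset of $\langle g^{-1}h\rangle$, which has more than $k$ elements.

Since $X_n$ has at least two possible values, $|G|\ge q>k$. The weights are summable, so we can list $k+1$ heaviest elements of $G$, with weights $w_1\ge\dots\ge w_{k+1}$. The first $k$ of them form a set of weight $W=w_1+\dots+w_k$. Every other $k$-set weighs at most $W'=w_1+\dots+w_{k-1}+w_{k+1}$, and $W'\le W$. The first set occurs at most once in (3), with coefficient at most $1/2$. Hence (3) is at most
$$
\tfrac12(W+W')=\tfrac12\Bigl(\sum_{i=1}^{k+1}w_i+\sum_{i=1}^{k-1}w_i\Bigr)\le2^{-n}M_n(k),
$$
by the induction hypothesis and (2). ∎

This contains both main theorems of [4]. In their Theorem 1, $X_i$ is uniform on $\{g_i,g_i^{-1}\}$, where $g_i$ has order at least $m$. Then $g_i^2$ has order at least $\lceil m/2\rceil$, and we take this number as $q$. (For $m=2$ their bound is trivial.) In their Theorem 2, every nonidentity element of $G$ has order at least $m$, and we take $q=m$.

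Griggs's bound for signed sums [3, Corollary 3] follows in the same way. For a modulus $m\ge3$ and reduced residues $a_i$, let $X_i$ be uniform on $\{a_i,-a_i\}\subseteq\mathbf Z_m$. The two values differ by an element of order $m/\gcd(m,2)$, and Theorem 2 applies with this number as $q$.
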